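\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\om}{\omega}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Symp}{Symp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Chern numbers and circle actions]{Chern numbers and circle actions in the fundamental group of $\Symp(\CP^2\#\,5\overline{\CP}\,\!^2,\om)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anjos, Barata, Pinsonnault and Reis found a ray of symplectic forms on $\CP^2\#\,5\overline{\CP}\,\!^2$ along which Hamiltonian circle actions span the rational fundamental group of the symplectomorphism group only beyond a certain threshold. We give a short proof of their theorem. Five characteristic numbers replace quantum homology and the Seidel morphism, and no classification of circle or toric actions is quoted. We also construct a loop which supplies the generator that is missing below the threshold.
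\end{abstract}

\subjclass[2020]{Primary 53D35; Secondary 57R17, 57R20, 57S05}
\keywords{symplectomorphism group, Hamiltonian circle actions, characteristic numbers}

\maketitle

\section{Introduction}

A circle action on a closed symplectic manifold $(M,\om)$ is in particular a loop in the group $\Symp(M,\om)$. Such loops are the easiest ones to write down, which suggests the following.

\begin{question}
How large is the subgroup of $\pi_1(\Symp(M,\om))$ generated by circle actions?
\end{question}

For blow-ups of $\CP^2$ at no more than four points it is the whole group \cite{AM,Pin1,AP,AE}. At the other extreme, K\k{e}dra \cite{Ke} gave non-rational $4$-manifolds with no circle action for which $\pi_1(\Symp(M,\om))\neq0$. Anjos, Barata, Pinsonnault and Reis \cite{ABPR} discovered that circle actions can already fall short on the five-point blow-up of $\CP^2$.

To state their result, fix $\mu>1$ and an area form $\sigma$ of total area $1$ on $S^2$. From now on $M=M_{\mu,c_i=1/2}$ is the blow-up of $(S^2\times S^2,\mu\sigma\oplus\sigma)$ at four balls of capacity $\frac12$, and $\Symp_h(M)$ is its group of homologically trivial symplectomorphisms.

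\begin{theorem}[\cite{ABPR}]\label{main}
For $1<\mu\leq\frac32$, the subgroup of $\pi_1(\Symp_h(M))$ generated by all Hamiltonian circle actions is proper and has rank $4$. For $\mu>\frac32$, Hamiltonian circle actions span $\pi_1(\Symp_h(M))\otimes\Q$.
\end{theorem}

The proof in \cite{ABPR} starts from the theorem of Li, Li and Wu \cite{LLW} that this fundamental group has rank $5$. It lists the circle actions by Karshon's classification, computes five Seidel elements by deforming to toric manifolds, and proves their independence in a presentation of the quantum homology ring.

We keep the starting point and replace the rest. A loop defines a bundle over $S^2$ with fiber $M$, and five characteristic numbers of this bundle give a homomorphism
\[
\lambda=(\lambda_0;\lambda_1,\dots,\lambda_4):\pi_1(\Symp_h(M))\to\Q^5 .
\]
Every effective circle action fixes two spheres, of areas $\mu-1\pm\frac m2$ for some integer $m$, and has $\lambda=(4m;\pm1,\pm1,\pm1,\pm1)$. When $\mu\le\frac32$, positivity of the areas forces $m=0$. On the other hand, moving one blown-up point along a sphere gives a loop with $\lambda_0=-4$ for every $\mu>1$. The second main result of \cite{ABPR} follows from the same formula.

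\begin{theorem}[\cite{ABPR}]\label{main2}
For each $\mu>1$, infinitely many classes in $\pi_1(\Symp_h(M))$ contain no Hamiltonian circle action.
\end{theorem}

\begin{remark}
From \cite{LLW} we need only the upper bound on the rank. Even this is not needed to see that the subgroup in Theorem \ref{main} is proper.
\end{remark}

The techniques we combine are known. Characteristic numbers of Hamiltonian loops appear in the work of Lalonde, McDuff and Polterovich \cite{LMP}. Januszkiewicz and K\k{e}dra \cite{JK} computed such numbers, including $\lambda_0$, by localization on toric surfaces. Producing loops by blowing up a moving point is an idea of K\k{e}dra and McDuff, who use small blow-ups; see \cite{Ke,McD2}. Circle actions are studied through exceptional spheres of least area by Karshon and Kessler \cite{KK} and by Pinsonnault \cite{Pin2}, and are constructed from Nakai's criterion by Karshon \cite[Section 7]{Kar}. The fixed point data in Proposition \ref{fixed}, which we derive directly, agree with the list in \cite{ABPR}.

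{\it Organization of the paper}. Section 2 states the results we quote. In Section 3 we define $\lambda$. In Section 4 we evaluate it on circle actions and on the additional loop, and deduce both theorems. Section 5 records a question that our argument leaves open.

\section{Background}

Cohomology has rational coefficients, except for classes of symplectic forms. We often use the same letter for a surface and its homology class.

\subsection{Blow-ups and exceptional spheres}
The group $H_2(M;\Z)$ has a basis consisting of $B=[S^2\times \mathrm{pt}]$, $F=[\mathrm{pt}\times S^2]$ and the classes $E_1,\dots,E_4$ of the exceptional divisors. The Chern numbers of $M$ are $c_1^2=4$ and $c_2=8$. Evaluating on the basis, we see that
\begin{equation}\label{area}
\om(A)=\tfrac12c_1(A)+(\mu-1)\,F\cdot A\qquad\text{for all }A\in H_2(M;\Z).
\end{equation}

Every symplectic form on $S^2\times S^2$ is diffeomorphic to a product form \cite{LM}, and the space of symplectic embeddings of a given disjoint union of balls into such a product is connected (see \cite[Corollaries 1.4 and 1.5]{McD1} for both statements). The two factors are the only primitive classes of square zero and positive area. Hence the uniqueness of blow-ups can be stated as follows.

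\begin{theorem}[\cite{LM,McD1}]\label{unique}
Let $X$ be a symplectic $4$-manifold with four disjoint exceptional spheres $E_1',\dots,E_4'$ of area $\frac12$ whose blow-down is diffeomorphic to $S^2\times S^2$. Let $B',F'$ be integral classes orthogonal to the $E_i'$, of areas $\mu$ and $1$, with $B'\cdot B'=F'\cdot F'=0$ and $B'\cdot F'=1$. Then some symplectomorphism $X\to M$ takes $B',F',E_i'$ to $B,F,E_i$.
\end{theorem}

A class is \emph{exceptional} if it contains an embedded symplectic sphere of square $-1$.

\begin{theorem}[\cite{Pin2}, Lemmas 1.2 and 2.1]\label{minimal}
In a closed symplectic $4$-manifold, distinct exceptional classes intersect non-negatively. If the manifold is not diffeomorphic to $\CP^2\#\,\overline{\CP}\,\!^2$, each exceptional class of least area contains an embedded $J$-holomorphic sphere for every tame almost complex structure $J$.
\end{theorem}

\subsection{Hamiltonian circle actions and localization}\label{actions}
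Since $M$ is simply connected, every symplectic circle action on it is Hamiltonian. The moment map has exactly one component of local minima and one of local maxima \cite{At}. It is a perfect Morse--Bott function \cite{Ki}, so the Betti numbers of the fixed set add up to $8$.

Let $u\in H^2(BS^1)$ be the Euler class of the representation of weight $1$. By the Gysin sequence, the kernel of $H^2_{S^1}(M)\to H^2(M)$ is $\Q u$. An invariant symplectic surface $C$ has an equivariant dual class $[C]\in H^2_{S^1}(M)$. Its restriction to a fixed point $q$ is zero if $q\notin C$, and is $wu$ if $q\in C$ and $w$ is the weight normal to $C$ at $q$. The localization formula \cite{AB,BV} states that
\begin{equation}\label{ABBV}
\int_M\alpha=\sum_Z\int_Z\frac{\alpha|_Z}{\nu_Z}\qquad\text{for }\alpha\in H^*_{S^1}(M),
\end{equation}
where $Z$ runs over the fixed components and $\nu_Z$ is the equivariant Euler class of the normal bundle.

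\subsection{The rank of the fundamental group}

\begin{theorem}[\cite{LLW}, Theorem 1.2 and Lemma 5.10]\label{rank}
For every $\mu>1$, the vector space $\pi_1(\Symp_h(M))\otimes\Q$ has dimension $5$.
\end{theorem}

\section{Characteristic numbers of loops in $\Symp(M)$}

Given a loop $\gamma$ in $\Symp(M)$ based at the identity, let $P_\gamma\to S^2$ be the bundle with fiber $M$ and clutching function $\gamma$. Let $c_1,c_2$ be the Chern classes of its vertical tangent bundle. Base and fiber have cohomology only in even degrees, so the Serre spectral sequence degenerates. The Poincar\'e dual of $E_i$ therefore extends to a class $e_i\in H^2(P_\gamma)$, unique up to a class pulled back from $S^2$. Set
\[
\lambda_0(\gamma)=\int_{P_\gamma}c_1^3,\qquad
\lambda_i(\gamma)=\int_{P_\gamma}(2c_1^2-c_2)\,e_i,\quad i=1,\dots,4 .
\]

\begin{proposition}
These numbers define a homomorphism $\lambda:\pi_1(\Symp_h(M))\to\Q^5$.
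\end{proposition}

\begin{proof}
A different choice of $e_i$ changes $\lambda_i$ by a multiple of $\int_M(2c_1^2-c_2)=0$, so $\lambda$ is well defined. Given two loops $\gamma,\gamma'$, glue $P_\gamma$ and $P_{\gamma'}$ along a fiber to get a bundle over $S^2\vee S^2$. The classes $c_1,c_2,e_i$ exist on this bundle as before, and fiber integration of $c_1^3$ and $(2c_1^2-c_2)e_i$ gives five classes in $H^2(S^2\vee S^2)$. Their values on the two spheres are $\lambda(\gamma)$ and $\lambda(\gamma')$. Their value on the sum of the spheres is $\lambda(\gamma\gamma')$, because $P_{\gamma\gamma'}$ is the pull-back under the pinch map $S^2\to S^2\vee S^2$.
\end{proof}

For a circle action $\rho$, the bundle $P_\rho=S^3\times_{S^1}M$ is the part of the Borel construction lying over $\CP^1\subset BS^1$. We choose the clutching convention so that $u$ has integral $1$ over the base. Then, in terms of equivariant classes,
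\begin{equation}\label{equivariant}
\lambda_0(\rho)\,u=\int_Mc_1^3,\qquad \lambda_i(\rho)\,u=\int_M(2c_1^2-c_2)\,[C_i],
\end{equation}
where $C_i$ is any invariant symplectic surface in the class $E_i$.

\section{Generators of $\pi_1(\Symp(M))\otimes\Q$}

\subsection{K\"ahler models of $M$}
Write $\CP^1=\C\cup\{\infty\}$. For $y\in(\CP^1)^4$, let $X_y$ be the complex blow-up of $\CP^1\times\CP^1$ at the points $(1,y_1),\dots,(4,y_4)$, with its basis $B,F,E_1,\dots,E_4$. Put $\Omega=B+\mu F-\frac12\sum E_i$.

\begin{lemma}\label{kahler}
If each value occurs fewer than $2\mu$ times among the $y_i$, then $\Omega$ is Poincar\'e dual to a K\"ahler class on $X_y$.
\end{lemma}

\begin{proof}
The hypothesis is open in $\mu>1$ and the K\"ahler cone is convex, so we may take $\mu$ rational. We have $\Omega\cdot\Omega=2\mu-1>0$. By the Nakai--Moishezon criterion \cite[Theorem V.1.10]{Ha}, it remains to check that $\Omega\cdot C>0$ for each irreducible curve $C$.

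If $C$ is an exceptional divisor or the proper transform of a line $\mathrm{pt}\times\CP^1$, then $\Omega\cdot C$ is $\frac12$ or $1$. If $C$ is the proper transform of a line $\CP^1\times\mathrm{pt}$ through $r$ of the points, then $\Omega\cdot C=\mu-\frac r2>0$. Otherwise $C=aB+bF-\sum n_iE_i$ with $a>0$. Intersecting its image in $\CP^1\times\CP^1$ with the two lines through $(i,y_i)$ gives $n_i\le\min(a,b)\le\frac12(a+b)$. Hence $\Omega\cdot C=\mu a+b-\frac12\sum n_i\geq(\mu-1)a>0$.
\end{proof}

By Theorem \ref{unique}, any K\"ahler form in this class makes $X_y$ symplectomorphic to $M$, with matching bases. The lemma applies for all $\mu>1$ when no three of the $y_i$ coincide. In particular, the classes $F-E_i$ are exceptional in $M$.

\subsection{Hamiltonian circle actions on $M$}

\begin{proposition}\label{fixed}
The fixed set of an effective Hamiltonian circle action on $M$ consists of four points with weights $(1,-1)$ and two spheres $S_\pm$ with normal weights $\pm1$. If $m=c_1(S_+)$, then
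\[
c_1(S_-)=-m,\qquad |m|<2(\mu-1),\qquad \epsilon_i:=(S_+-S_-)\cdot E_i\in\{1,-1\}.
\]
\end{proposition}

\begin{proof}
The class $F=E_1+(F-E_1)$ is a sum of two exceptional classes and is orthogonal to both. By Theorem \ref{minimal}, $F\cdot E\geq0$ for every exceptional class $E$, so $\om(E)\geq\frac12$ by \eqref{area}. Thus $E_i$ and $F-E_i$ have least area. Choose an invariant compatible $J$, and let $C_i$ and $C_i'$ be embedded $J$-holomorphic spheres in these classes. By positivity of intersections they are unique, hence invariant. For the same reason the four sets $K_i=C_i\cup C_i'$ are disjoint, and $C_i$ meets $C_i'$ transversally in a single point $p_i$, which must be fixed.

The equivariant classes $\phi_i=[C_i]+[C_i']$ all extend the Poincar\'e dual of $F$, so $\phi_i-\phi_j\in\Q u$. Restricting to $p_k$ with $k\neq i,j$ shows that $\phi_i=\phi_j$. Since $K_j$ misses $K_i$ for $j\ne i$, we conclude that
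\begin{center}
$\phi_i$ vanishes at every fixed point in $K_i$.
\end{center}
At $p_i$ this says that the two weights add up to zero. The action is effective, so they are $1$ and $-1$. Each of $C_i,C_i'$ is therefore rotated with speed one and has exactly one more fixed point. There the vanishing of $\phi_i$ says that the normal weight is zero. These two points thus have weights $(1,0)$ and $(-1,0)$, in some order. They lie on fixed surfaces $S_+$ and $S_-$, which are local extrema of opposite types for the moment map and so do not depend on $i$. The components $S_+,S_-,p_1,\dots,p_4$ already have total Betti number at least $8$. By Section \ref{actions}, they form the whole fixed set and $S_\pm$ are spheres.

One of $C_i,C_i'$ meets $S_+$ once and misses $S_-$, and the other meets $S_-$ once and misses $S_+$. These intersections are transverse and positive, as the tangent planes are distinct complex weight spaces. Hence $\epsilon_i=\pm1$ and
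\[
S_\pm=B+k_\pm F-\sum_{\epsilon_i=\pm1}E_i
\]
for some integers $k_\pm$. Since $k_++k_-=S_+\cdot S_-=0$, we get $S_++S_-=2B-\sum E_i$, on which $c_1$ vanishes. Finally, \eqref{area} gives $0<\om(S_\pm)=\mu-1\pm\frac m2$.
\end{proof}

\begin{proposition}\label{formula}
In the notation above, an effective Hamiltonian circle action $\rho$ on $M$ has
\[
\lambda(\rho)=(4m;\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4).
\]
\end{proposition}

\begin{proof}
We evaluate \eqref{equivariant} by \eqref{ABBV}. At each $p_j$ we have $c_1=0$ and $c_2=\nu_{p_j}$. On $S_\pm$, let $x$ be the positive generator of $H^2(S_\pm;\Z)$. The normal Euler class is $\nu=\pm u+(\pm m-2)x$, and $c_1=\nu+2x$, $c_2=2x\nu$. As $x^2=0$,
\[
\frac{c_1^3}{\nu}=\nu^2+6x\nu,\qquad \frac{2c_1^2-c_2}{\nu}=2\nu+6x .
\]
The first expression has integral $(2m\pm2)u$ over $S_\pm$, so $\lambda_0(\rho)=4m$.

The only fixed components meeting $C_i$ are $p_i$ and the sphere with normal weight $\epsilon_i$. On that sphere $[C_i]$ restricts to $x$, and the contribution is $\int(2\nu+6x)x=2\epsilon_iu$. At $p_i$ the sphere $C_i$ has tangent weight $-\epsilon_i$ and normal weight $\epsilon_i$, and the contribution is $-\epsilon_iu$. So $\lambda_i(\rho)=\epsilon_i$.
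\end{proof}

\begin{corollary}\label{exist}
For every $\mu>1$ there are Hamiltonian circle actions on $M$ with
\begin{align*}
\lambda(\rho_1)&=(0;1,1,-1,-1),&\lambda(\rho_2)&=(0;1,-1,1,-1),\\
\lambda(\rho_3)&=(0;1,-1,-1,1),&\lambda(\rho_4)&=(0;1,1,1,1).
\end{align*}
For $\mu>\frac32$ there is also one with $\lambda(\rho_5)=(-4;1,1,1,-1)$.
\end{corollary}

\begin{proof}
Let $I$ be one of $\{1,2\}$, $\{1,3\}$, $\{1,4\}$ or, if $\mu>\frac32$, the set $\{1,2,3\}$. Put $y_i=0$ for $i\in I$ and $y_i=\infty$ otherwise. The rotation of the second factor of $\CP^1\times\CP^1$ lifts to $X_y$. Averaging a K\"ahler form given by Lemma \ref{kahler}, we obtain an effective Hamiltonian action on $M$ with $S_+=B-\sum_{i\in I}E_i$. By Proposition \ref{formula}, these four actions serve as $\rho_1,\rho_2,\rho_3,\rho_5$.

For $\rho_4$, take $I=\{1,2\}$ again, but identify $X_y$ with $M$ by applying Theorem \ref{unique} to
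\[
B'=B+F-E_3-E_4,\qquad F'=F,\qquad (E_1',\dots,E_4')=(E_1,E_2,F-E_3,F-E_4).
\]
These classes have the required areas and intersection numbers. Contracting the curves $E_i'$ leaves an $S^2$-bundle over $S^2$ with even intersection form, which is $S^2\times S^2$. Now $m=0$ and $S_+\cdot E_i'=1$ for all $i$, as required.
\end{proof}

\subsection{A loop obtained by moving a blown-up point}

\begin{proposition}\label{loop}
For every $\mu>1$ there is a loop $\gamma$ in $\Symp_h(M)$ with $\lambda_0(\gamma)=-4$.
\end{proposition}

\begin{proof}
Consider the trivial bundle over $\CP^1$ with fiber $\CP^1\times\CP^1$ and its four disjoint sections
\[
Z_1(s)=(1,1),\qquad Z_2(s)=(2,2),\qquad Z_3(s)=(3,3),\qquad Z_4(s)=(4,s).
\]
Blow them up. We get a holomorphic submersion $P\to\CP^1$ whose fiber over $s$ is $X_{(1,2,3,s)}$, with exceptional divisors $D_1,\dots,D_4$. No three of $1,2,3,s$ coincide, so $\Omega$ is a K\"ahler class on every fiber by Lemma \ref{kahler}.

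The class $\Omega$ is the restriction of a real combination of divisors on $P$, which we represent by a closed real $(1,1)$-form $\eta$. By the $\partial\bar\partial$-lemma on the fiber over $s$, there is a smooth real function $f_s$ on $P$ such that $\eta+\sqrt{-1}\,\partial\bar\partial f_s$ is positive on that fiber, hence on nearby ones. Patch the $f_s$ into a function $f$ by a partition of unity on the base. On each fiber the closed form $\eta+\sqrt{-1}\,\partial\bar\partial f$ is a convex combination of K\"ahler forms in the class $\Omega$. Its parallel transport makes $P$ a symplectic bundle with fiber $M$. Thus $P=P_\gamma$ for some loop $\gamma$.

Let $h$ be the pull-back of $c_1(\CP^1\times\CP^1)$. The normal bundle of $Z_i$ has degree $d_i=h(Z_i)$, so $d_1=d_2=d_3=0$ and $d_4=2$. The formulas for blowing up curves in a threefold \cite[Chapter 4, Section 6]{GH} give the vertical Chern class $c_1=h-\sum D_i$, and
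\[
h^3=h^2D_i=0,\qquad hD_i^2=D_i^3=-d_i .
\]
Since the $D_i$ are disjoint, $\lambda_0(\gamma)=\sum(3hD_i^2-D_i^3)=-2\sum d_i=-4$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
The vectors $\lambda(\rho_1),\dots,\lambda(\rho_4)$ are nonzero and pairwise orthogonal, so they span the hyperplane $H=\{0\}\times\Q^4$. By Proposition \ref{loop}, $\lambda(\gamma)\notin H$. Hence
\[
\lambda\otimes\Q:\pi_1(\Symp_h(M))\otimes\Q\to\Q^5
\]
is onto for every $\mu>1$, and by Theorem \ref{rank} it is an isomorphism.

Suppose $\mu\leq\frac32$. Proposition \ref{fixed} gives $|m|<1$, so $m=0$, for every effective action. Every nontrivial action is a multiple of an effective one. By Proposition \ref{formula}, the images of all circle actions lie in $H$, and we have seen that they span it. So circle actions generate a subgroup of rank $4$, which does not contain $\gamma$.

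If $\mu>\frac32$, then $\lambda(\rho_5)\notin H$, so $\rho_1,\dots,\rho_5$ form a basis of $\pi_1(\Symp_h(M))\otimes\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{formula}, every circle action has $|\lambda_1|=|\lambda_2|$. The classes $n(\rho_1+\rho_2)$ with $n\neq0$ have $\lambda_1=2n$ and $\lambda_2=0$.
\end{proof}

\begin{remark}
The group $\Symp_h(M)$ is disconnected \cite{LLW}, so actions that are conjugate in it could a priori be independent in $\pi_1$. In \cite{ABPR} this is excluded for $\mu>\frac32$ by the injectivity of the Seidel morphism. Here the injectivity of $\lambda\otimes\Q$ excludes it for all $\mu>1$.
\end{remark}

\section{Further questions}

It is conjectured in \cite{ABPR} that for $\mu>\frac32$ circle actions generate $\pi_1(\Symp_h(M))$ over $\Z$. This group is torsion-free by \cite[Lemma 5.10]{LLW}, so $\lambda$ embeds it in $\Q^5$. The conjecture would therefore follow from a positive answer to the next question, which we do not settle.

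\begin{question}
Is the image of $\lambda$ the lattice generated by the five vectors in Corollary \ref{exist}?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM} M. Abreu and D. McDuff, \emph{Topology of symplectomorphism groups of rational ruled surfaces}, J. Amer. Math. Soc. 13 (2000), 971--1009.

\bibitem{ABPR} S. Anjos, M. Barata, M. Pinsonnault and A. A. Reis, \emph{Loops in the fundamental group of $\Symp(\CP^2\#\,5\overline{\CP}\,\!^2,\om)$ which are not represented by circle actions}, Canad. J. Math. 75 (2023); arXiv:1910.02796.

\bibitem{AE} S. Anjos and S. Eden, \emph{The homotopy Lie algebra of symplectomorphism groups of 3-fold blow-ups of $(S^2\times S^2,\sigma_{std}\oplus\sigma_{std})$}, Michigan Math. J. 68 (2019), 71--126.

\bibitem{AP} S. Anjos and M. Pinsonnault, \emph{The homotopy Lie algebra of symplectomorphism groups of 3-fold blow-ups of the projective plane}, Math. Z. 275 (2013), 245--292.

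\bibitem{At} M. F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982), 1--15.

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.

\bibitem{BV} N. Berline and M. Vergne, \emph{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris 295 (1982), 539--541.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{JK} T. Januszkiewicz and J. K\k{e}dra, \emph{Characteristic classes of smooth fibrations}, arXiv:math/0209288.

\bibitem{Kar} Y. Karshon, \emph{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. 141 (1999), no. 672.

\bibitem{KK} Y. Karshon and L. Kessler, \emph{Circle and torus actions on equal symplectic blow-ups of $\CP^2$}, Math. Res. Lett. 14 (2007); arXiv:math/0501011.

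\bibitem{Ke} J. K\k{e}dra, \emph{Fundamental group of $\Symp(M,\om)$ with no circle action}, Arch. Math. (Brno) 45 (2009); arXiv:math/0502210.

\bibitem{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem{LM} F. Lalonde and D. McDuff, \emph{The classification of ruled symplectic 4-manifolds}, Math. Res. Lett. 3 (1996), 769--778.

\bibitem{LMP} F. Lalonde, D. McDuff and L. Polterovich, \emph{Topological rigidity of Hamiltonian loops and quantum homology}, Invent. Math. 135 (1999), 369--385.

\bibitem{LLW} J. Li, T.-J. Li and W. Wu, \emph{Symplectic $(-2)$-spheres and the symplectomorphism group of small rational 4-manifolds II}, Trans. Amer. Math. Soc. 375 (2022); arXiv:1911.11073.

\bibitem{McD1} D. McDuff, \emph{From symplectic deformation to isotopy}, in Topics in symplectic 4-manifolds, International Press, 1998; arXiv:dg-ga/9606004.

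\bibitem{McD2} D. McDuff, \emph{The symplectomorphism group of a blow up}, Geom. Dedicata 132 (2008), 1--29.

\bibitem{Pin1} M. Pinsonnault, \emph{Symplectomorphism groups and embeddings of balls into rational ruled 4-manifolds}, Compos. Math. 144 (2008), 787--810.

\bibitem{Pin2} M. Pinsonnault, \emph{Maximal compact tori in the Hamiltonian group of 4-dimensional symplectic manifolds}, J. Mod. Dyn. 2 (2008); arXiv:math/0612565.

\end{thebibliography}

\end{document}
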